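\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\st}{st}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Po}{\mathbb P}
\newcommand{\PT}{\mathbb{PT}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\RK}{\leq_{\mathrm{RK}}}

\begin{document}

\title[COUNTABLY COMPACT HYPERSPACES AND COUNTABLE POWERS]{THE INDEPENDENCE OF GINSBURG'S QUESTION ON COUNTABLY COMPACT HYPERSPACES AND COUNTABLE POWERS}
\author{Claude}
\date{Autonomous unpublished manuscript}


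\begin{abstract}
We show that ZFC does not decide whether the countable compactness of the Vietoris hyperspace $\CL(X)$ of a Tychonoff space $X$ implies the countable compactness of $X^\omega$. The converse is known to fail in ZFC, so this completes the answer to the countably compact case of a question raised by Ginsburg in 1975. Assuming $\mathfrak u=\mathfrak c$, or the existence of infinitely many non-isomorphic selective ultrafilters, we construct a subspace $X$ of $\beta\omega$ such that $\CL(X)$ is countably compact and $X^\omega$ is not even pseudocompact. We prove that near coherence of filters gives the implication for all subspaces of $\beta\omega$, and we obtain a model in which it holds for all regular spaces. In this model, every countably compact Hausdorff space without a discrete subspace of cardinality $\mathfrak c=\omega_2$ is sequentially compact.
\end{abstract}

\maketitle

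\section{Introduction}

We write $[\omega]^\omega$ for the collection of infinite subsets of $\omega$, and $A\subseteq^*B$ when $A\setminus B$ is finite. The power set $\mathcal P(\omega)$ carries the topology of the Cantor set, and $\mathfrak c$ is its cardinality. The points of $\beta\omega$ are the ultrafilters on $\omega$, the principal ones being identified with natural numbers, and $\omega^*=\beta\omega\setminus\omega$. A statement holds \emph{for $p$-most $n$} if the set of those $n$ for which it holds belongs to $p$. For $f\in\omega^\omega$ and $\mathcal S\subseteq\mathcal P(\omega)$, let $f(\mathcal S)=\{B\subseteq\omega: f^{-1}[B]\in\mathcal S\}$. On $\beta\omega$, this formula gives the continuous extension of $f$. We write $q\RK p$ if $q=f(p)$ for some $f$, and we call $p,p'\in\omega^*$ \emph{RK-incompatible} if no $q\in\omega^*$ satisfies both $q\RK p$ and $q\RK p'$. A free ultrafilter is a \emph{P-point} if, given countably many of its members, it has a member almost contained in each of them.

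The cardinal $\mathfrak u$ is the least size of a base of a free ultrafilter. A family $\mathcal G\subseteq[\omega]^\omega$ is \emph{groupwise dense} if it is $\subseteq^*$-downward closed in $[\omega]^\omega$ and, for each partition of $\omega$ into finite intervals, it contains a union of infinitely many of the intervals. The cardinal $\mathfrak g$ is the least number of groupwise dense families with empty intersection. \emph{Near coherence of filters} (NCF) states that for all $p,q\in\omega^*$ there is a finite-to-one $f$ with $f(p)=f(q)$ (see \cite{BlassNCF}). A \emph{semifilter} is a nonempty $\subseteq^*$-upward closed subfamily of $[\omega]^\omega$. The inequality $\mathfrak u<\mathfrak g$ implies NCF \cite{BlassLaflamme}. It also implies the \emph{semifilter trichotomy}: for every semifilter $\mathcal S$ there is a finite-to-one $f$ such that $f(\mathcal S)$ is the cofinite filter, a free ultrafilter, or $[\omega]^\omega$ (\cite{Laflamme92}; see \cite[Theorem 9.22]{BlassHandbook}).

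\smallskip

Throughout, $X$ is a Hausdorff space. Its \emph{hyperspace} $\CL(X)$ is the set of its nonempty closed subsets with the Vietoris topology, a subbase for which is formed by the sets $\{F: F\subseteq W\}$ and $\{F: F\cap W\neq\emptyset\}$ with $W$ open in $X$. For a sequence $x=(x_n:n\in\omega)$ in $X$ and $A\in[\omega]^\omega$, the set of accumulation points of $(x_n:n\in A)$ is
\[
\Ac(x,A)=\bigcap_{m\in\omega}\cl\{x_n:n\in A\setminus m\}.
\]
A space is \emph{countably compact} if each sequence in it has an accumulation point. A Tychonoff space is \emph{pseudocompact} if no sequence of nonempty open sets is locally finite. Given $p\in\omega^*$, a point $z$ is a \emph{$p$-limit} of $x$ if every neighborhood of $z$ contains $x_n$ for $p$-most $n$. Thus $z\in\Ac(x,A)$ exactly when $z$ is a $p$-limit of $x$ for some $p\in\omega^*$ with $A\in p$. A space is \emph{$p$-compact} if all its sequences have $p$-limits \cite{Bernstein}. An $f(p)$-limit of $x$ is the same as a $p$-limit of $x\circ f$, so a $p$-compact space is $q$-compact for every free $q\RK p$.

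\medskip

J. Ginsburg \cite{Ginsburg} proved the following two theorems.
\begin{enumerate}[label=(G\arabic*)]
\item If $X$ is $p$-compact, then $\CL(X)$ is $p$-compact.
\item If $\CL(X)$ is countably compact, then $X^n$ is countably compact for each $n\in\omega$.
\end{enumerate}
All powers of $X$ are countably compact precisely when $X$ is $p$-compact for some $p$ \cite{GinsburgSaks}. So the countable compactness of $\CL(X)$ lies between that of all powers of $X$ and that of all finite powers of $X$. Ginsburg asked how the countable compactness, or the pseudocompactness, of $\CL(X)$ is related to the same property of $X^\omega$ (see \cite{Ginsburg} and \cite{CNT}).

The passage from $X^\omega$ to $\CL(X)$ is known to fail in ZFC. M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz \cite{HHM} showed this for pseudocompactness. Y. F. Ortiz-Castillo, V. O. Rodrigues and A. H. Tomita \cite{ORT} then found $X\subseteq\beta\omega$ whose hyperspace is not pseudocompact, although $X^\kappa$ is countably compact for all $\kappa$ below the distributivity number $\mathfrak h$. For later work in this direction see \cite{GHRTT,RST,RY}.

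For the passage from $\CL(X)$ to $X^\omega$ there are positive results in special classes. J. Cao, T. Nogura and A. H. Tomita \cite{CNT} established it, for both properties, when $X$ is a homogeneous Tychonoff space. In \cite{ORT} it is established for pseudocompactness when $\omega\subseteq X\subseteq\beta\omega$. We settle the general problem for countable compactness.

\begin{theorem}\label{main}
If ZFC is consistent, then the following statement is independent of ZFC: for every Tychonoff space $X$, if $\CL(X)$ is countably compact, then $X^\omega$ is countably compact. The same holds with ``regular space'' or ``subspace of $\beta\omega$'' in place of ``Tychonoff space''.
\end{theorem}

In Section \ref{sec:example} we construct a counterexample from infinitely many pairwise RK-incompatible ultrafilters. Its countable power is not pseudocompact, so homogeneity cannot be removed in ZFC from either of the two results of \cite{CNT}. In Section \ref{sec:ncf} we show that NCF gives the implication for a class of regular spaces that we call wide. In Sections \ref{sec:wide} and \ref{sec:model} we produce a model of NCF in which every countably compact space is wide. The forcing notions we iterate are those of O. Guzm\'an and D. Kalajdzievski \cite{GK}. What we add to them is a preservation theorem, Theorem \ref{iteration}, which yields the combinatorial principle needed for the topological argument.

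\section{Countable compactness of $\CL(X)$ not implying that $X^\omega$ is pseudocompact}\label{sec:example}

We start with two lemmas. The first says that, to get a countably compact hyperspace from (G1), we may use a different ultrafilter for each proper closed subset.

\begin{lemma}\label{proper}
Suppose that for every closed $Y\subsetneq X$ there is $p\in\omega^*$ such that $Y$ is $p$-compact. Then $\CL(X)$ is countably compact.
\end{lemma}

\begin{proof}
Let $(F_n:n\in\omega)$ be a sequence in $\CL(X)$. If each nonempty open set meets all but finitely many $F_n$, then the sequence converges to the point $X$ of $\CL(X)$. Otherwise there is a closed $Y\subsetneq X$ which contains $F_n$ for infinitely many $n$. Now $\CL(Y)$ is a subspace of $\CL(X)$, and it is countably compact by (G1). So the sequence has an accumulation point.
\end{proof}

The second lemma concerns hulls of $\omega$ under ultrafilter limits. Such hulls, and arguments like the one in the Claim below, come from the study of the Comfort order (see \cite{GinsburgSaks,GF}).

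\begin{lemma}\label{hulls}
Let $p_i$, $i\in\omega$, be pairwise RK-incompatible free ultrafilters. For $j\in\omega$, let $B_j$ be the smallest subspace of $\beta\omega$ which contains $\omega$ and is $p_i$-compact for all $i\neq j$. Then $\bigcap_{j\in\omega}B_j=\omega$.
\end{lemma}

\begin{proof}
If $f\in\omega^\omega$, then $\{u\in\beta\omega:f(u)\in B_j\}$ contains $\omega$ and is $p_i$-compact for all $i\neq j$, so it contains $B_j$. Hence each $B_j$ is downward closed under $\RK$.

\smallskip
\noindent\textbf{Claim:} If $u\in B_j\setminus\omega$, then there are $i\neq j$ and $v\in\omega^*$ with $v\RK u$ and $v\RK p_i$.

\smallskip
\noindent\textbf{Proof of Claim:} By minimality, there is $i\neq j$ for which $B_j\setminus\{u\}$ is not $p_i$-compact. So $u$ is the $p_i$-limit of a sequence $(u_n:n\in\omega)$ of points different from $u$. Choose $A_n\in u_n\setminus u$. As $u$ is free, we may assume that $n\in A_n$. Define $f(m)=\min\{n:m\in A_n\}$. The ultrafilter $v=f(u)$ is free, because $f^{-1}[\{n\}]\subseteq A_n\notin u$. On the other hand, $f$ is bounded on $A_n$, so $f(u_n)$ is a natural number $g(n)$. By continuity, $v=g(p_i)$. This proves the Claim.

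\smallskip
Suppose that $u\in\bigcap_jB_j$ is free. The Claim gives $i$ and a free $v$ below both $u$ and $p_i$. Since $u\in B_i$, we have $v\in B_i$. A second application gives $i'\neq i$ and a free ultrafilter below both $v$ and $p_{i'}$. This contradicts the incompatibility of $p_i$ and $p_{i'}$.
\end{proof}

\begin{theorem}\label{counter}
Suppose that there are infinitely many pairwise RK-incompatible free ultrafilters. Then there is a separable extremally disconnected space $X\subseteq\beta\omega$ such that $\CL(X)$ is countably compact and $X^\omega$ is not pseudocompact.
\end{theorem}

\begin{proof}
Take $p_i$ and $B_j$ as in Lemma \ref{hulls}. Let $K$ be the Stone space of the algebra of regular open subsets of the Cantor set. It is compact and extremally disconnected, it has no isolated points, and it has a $\pi$-base $\{U_j:j\in\omega\}$ of nonempty clopen sets. Being separable, $K$ is a continuous image of $\beta\omega$. By Gleason's projectivity theorem \cite{Gleason}, it therefore embeds in $\beta\omega$.

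For each $j$, put $U_{j,0}=K\setminus U_j$ and choose pairwise disjoint nonempty clopen sets $U_{j,n}\subseteq U_j$, $n\geq1$, whose union is dense in $U_j$. The space $K$ is the Stone-\v Cech compactification of each of its dense subspaces. So there is a continuous $\varphi_j:K\to\beta\omega$ which takes the value $n$ on $U_{j,n}$ for every $n\in\omega$. Let
\[
X=\{z\in K:\varphi_j(z)\in B_j\text{ for all }j\in\omega\}.
\]
This set contains $\bigcap_j\bigcup_nU_{j,n}$, so it is dense in $K$ by the Baire category theorem. In particular, $X$ is extremally disconnected and has the countable $\pi$-base $\{U_j\cap X:j\in\omega\}$.

\smallskip
\noindent\textbf{Claim 1:} $\CL(X)$ is countably compact.

\smallskip
\noindent\textbf{Proof of Claim:} Each proper closed subset of $X$ is contained in some $X\setminus U_j$. By Lemma \ref{proper}, it is enough to see that $X\setminus U_j$ is $p_j$-compact. Let $z\in K\setminus U_j$ be the $p_j$-limit of a sequence in $X\setminus U_j$. Then $\varphi_j(z)=0\in B_j$. For $i\neq j$, the point $\varphi_i(z)$ is the $p_j$-limit of a sequence in $B_i$, so it belongs to $B_i$. Thus $z\in X$.

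\smallskip
\noindent\textbf{Claim 2:} $X^\omega$ is not pseudocompact.

\smallskip
\noindent\textbf{Proof of Claim:} For $n\geq1$, the set $W_n=\{z\in X^\omega:z_j\in U_{j,n}\text{ for all }j\leq n\}$ is open and nonempty. Suppose that the sequence of these sets is not locally finite at some $z\in X^\omega$. Then there is $p\in\omega^*$ such that each neighborhood of $z$ meets $W_n$ for $p$-most $n$. Fix $j$ and $A\in\varphi_j(z_j)$. The set $\{z'\in X^\omega:A\in\varphi_j(z'_j)\}$ is a neighborhood of $z$, and for $n\geq j$ it meets $W_n$ only if $n\in A$. Hence $A\in p$. This shows that $p=\varphi_j(z_j)\in B_j$ for every $j$, contrary to Lemma \ref{hulls}.
\end{proof}

The hypothesis of the theorem holds in many familiar situations, for instance under CH or Martin's Axiom.

\begin{example}\label{example}
Suppose that $\mathfrak u=\mathfrak c$, or that there are infinitely many non-isomorphic selective ultrafilters. Then there is $X\subseteq\beta\omega$ such that $\CL(X)$ is countably compact and $X^\omega$ is not pseudocompact.
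\end{example}

\begin{proof}
Selective ultrafilters are $\RK$-minimal in $\omega^*$, so non-isomorphic ones are RK-incompatible and Theorem \ref{counter} applies.

Now let $\mathfrak u=\mathfrak c$. We build filters $\mathcal F_i$, $i\in\omega$, in $\mathfrak c$ steps, starting with the cofinite filter and adding at most one generator to each filter at each step. Each step treats one quadruple $(i,j,f,g)$ with $i\neq j$ and $f,g\in\omega^\omega$. If the current filter $f(\mathcal F_i)$ is an ultrafilter, then it is principal, since it has a base of size less than $\mathfrak u$, and we do nothing. Otherwise, choose $B$ such that neither $B$ nor $\omega\setminus B$ is in $f(\mathcal F_i)$. Replacing $B$ by its complement if necessary, we may assume that $g^{-1}[B]$ meets all members of $\mathcal F_j$. Add $g^{-1}[B]$ to $\mathcal F_j$ and $f^{-1}[\omega\setminus B]$ to $\mathcal F_i$.

At the end, extend each $\mathcal F_i$ to an ultrafilter $p_i$. For every quadruple, either $f(p_i)$ is principal or $f(p_i)\neq g(p_j)$. So the $p_i$ are pairwise RK-incompatible.
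\end{proof}

\section{Relating the countable compactness of $\CL(X)$ with near coherence of filters}\label{sec:ncf}

We now turn to positive results. Under NCF, a countably compact hyperspace forces many closed subsets of $X$ to be $q$-compact for some $q$. The first lemma is a standard consequence of NCF (compare \cite{BlassNCF}), and we include its proof.

\begin{lemma}[NCF]\label{lower}
For every sequence $(q_k:k\in\omega)$ in $\omega^*$ there is $q\in\omega^*$ such that $q\RK q_k$ for all $k$.
\end{lemma}

\begin{proof}
Fix $u\in\omega^*$ and finite-to-one functions $h_k$ with $h_k(q_k)=h_k(u)$. Choose $0=m_0<m_1<\cdots$ so that $n'<m_{i+1}$ whenever $k\leq i$, $n<m_i$ and $h_k(n)=h_k(n')$. Let $h$ take the value $i$ on $[m_i,m_{i+1})$, and let $E\in u$ be a set on which $h$ has constant parity. If $n,n'\in E\setminus m_k$ and $h_k(n)=h_k(n')$, then $|h(n)-h(n')|\leq1$, so $h(n)=h(n')$. Therefore $h$ factors through $h_k$ on a member of $u$. It follows that $q=h(u)$ satisfies $q\RK h_k(u)\RK q_k$.
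\end{proof}

\begin{lemma}[NCF]\label{separated}
Suppose that $\CL(X)$ is countably compact. For $\xi<\mathfrak c$, let $Y_\xi\subseteq X$ be closed and let $W_\xi\supseteq Y_\xi$ be open, with $W_\xi\cap Y_\eta=\emptyset$ whenever $\xi\neq\eta$. Then some $Y_\xi$ is $q$-compact for some $q\in\omega^*$.
\end{lemma}

\begin{proof}
Fix $u\in\omega^*$ and list all finite-to-one functions as $(h_\xi:\xi<\mathfrak c)$. If the conclusion fails, then each $Y_\xi$ contains a sequence $y^\xi$ with no $h_\xi(u)$-limit. Put
\[
F_n=\cl\{y^\xi_{h_\xi(n)}:\xi<\mathfrak c\}.
\]
For some $p\in\omega^*$, the sequence $(F_n:n\in\omega)$ has a $p$-limit $F\in\CL(X)$. By NCF there is $\xi$ with $h_\xi(p)=h_\xi(u)$. No $F_n$ is contained in the open set $X\setminus Y_\xi$, so there is a point $z\in F\cap Y_\xi$.

Let $W\subseteq W_\xi$ be an open neighborhood of $z$. Then $F_n\cap W\neq\emptyset$ for $p$-most $n$. Since $W$ is open and misses $Y_\eta$ for all $\eta\neq\xi$, this means that $y^\xi_{h_\xi(n)}\in W$ for $p$-most $n$. So $z$ is an $h_\xi(p)$-limit of $y^\xi$, a contradiction.
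\end{proof}

\begin{definition}
A space $X$ is \emph{wide} if for every sequence $x$ in $X$ there is $A\in[\omega]^\omega$ such that $\Ac(x,A)$ either is a singleton or contains $\mathfrak c$ pairwise disjoint nonempty relatively open sets.
\end{definition}

\begin{theorem}[NCF]\label{positive}
If $X$ is regular and wide and $\CL(X)$ is countably compact, then $X^\omega$ is countably compact.
\end{theorem}

\begin{proof}
We first treat a single sequence.

\smallskip
\noindent\textbf{Claim:} For every sequence $x$ in $X$ and every $I\in[\omega]^\omega$ there are an infinite $B\subseteq I$ and $q\in\omega^*$ such that $\Ac(x,B)$ is $q$-compact.

\smallskip
\noindent\textbf{Proof of Claim:} Let $A\subseteq I$ be given by wideness for the sequence $(x_n:n\in I)$. If $\Ac(x,A)$ is a singleton, take $B=A$. Otherwise there are open sets $W_\xi\subseteq X$, $\xi<\mathfrak c$, whose traces on $\Ac(x,A)$ are nonempty and pairwise disjoint. By regularity, choose an open $W'_\xi$ which meets $\Ac(x,A)$ and satisfies $\cl W'_\xi\subseteq W_\xi$. The set $A_\xi=\{n\in A:x_n\in W'_\xi\}$ is infinite, and $\Ac(x,A_\xi)\subseteq W_\xi\cap\Ac(x,A)$. Lemma \ref{separated}, applied to the sets $Y_\xi=\Ac(x,A_\xi)$, proves the Claim.

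\smallskip
Let $x^k$, $k\in\omega$, be sequences in $X$. We must find one $p\in\omega^*$ for which all of them have $p$-limits. By the Claim there are infinite sets $B_0\supseteq B_1\supseteq\cdots$ and $q_k\in\omega^*$ such that $Z_k=\Ac(x^k,B_k)$ is $q_k$-compact. By Lemma \ref{lower}, there is $q\in\omega^*$ such that every $Z_k$ is $q$-compact.

By (G2), for each $m$ there is $p_m\in\omega^*$ with $B_m\in p_m$ such that $x^k$ has a $p_m$-limit $z^k_m$ for every $k\leq m$. Notice that $z^k_m\in Z_k$. Let $z^k$ be the $q$-limit of $(z^k_m:m\geq k)$, and consider the free ultrafilter
\[
p=\{C\subseteq\omega:C\in p_m\text{ for }q\text{-most }m\}.
\]
If $W$ is an open neighborhood of $z^k$, then $z^k_m\in W$ for $q$-most $m$, and $\{n:x^k_n\in W\}\in p_m$ for each such $m$. Hence $z^k$ is the $p$-limit of $x^k$ for every $k$.
\end{proof}

\begin{cor}[NCF]\label{betaomega}
If $X\subseteq\beta\omega$ and $\CL(X)$ is countably compact, then $X^\omega$ is countably compact.
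\end{cor}

\begin{proof}
By (G2), $X$ is countably compact. We check that it is wide. A sequence $x$ in $X$ has a subsequence $(x_n:n\in A)$ which is either constant, or injective with discrete range. In the second case, the closure of its range in $\beta\omega$ is the Stone-\v Cech compactification of that range. So if $(A_\xi:\xi<\mathfrak c)$ is an almost disjoint family of infinite subsets of $A$, then the nonempty sets $\Ac(x,A_\xi)$ are pairwise disjoint and clopen in $\Ac(x,A)$.
\end{proof}

\section{Relating wideness with a combinatorial principle}\label{sec:wide}

Regularity and countable compactness do not imply wideness in ZFC. Under $\diamondsuit$, V. V. Fedorchuk \cite{Fedorchuk} constructed an infinite hereditarily separable compact space without nontrivial convergent sequences, and such a space is not wide. We now isolate a principle which, together with $\mathfrak u<\mathfrak g$, excludes all examples of this kind.

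For a finite-to-one $h\in\omega^\omega$, let $[n]_h=\{m:h(m)=h(n)\}$. A set $S$ \emph{cuts} a set $a$ if both $a\cap S$ and $a\setminus S$ are nonempty.

\begin{definition}
For $\U\in\omega^*$, let $(\star_\U)$ be the following statement. For every family $(h_A:A\in[\omega]^\omega)$ of finite-to-one functions there is $R\in[\omega]^\omega$ with this property: for each $S\subseteq\omega$ there is $A\in[\omega]^\omega$ such that $R\subseteq^*A$ and, for $\U$-most $n$, the set $S$ does not cut $A\cap[n]_{h_A}$.
\end{definition}

\begin{theorem}\label{allwide}
Suppose that $\mathfrak u<\mathfrak g$ and that $(\star_\U)$ holds for some $\U\in\omega^*$. Then every countably compact Hausdorff space is wide.
\end{theorem}

\begin{proof}
Suppose that $X$ is countably compact and that the sequence $x$ witnesses that $X$ is not wide. For $W\subseteq X$ write $x^{-1}[W]=\{n:x_n\in W\}$. For each $A\in[\omega]^\omega$, the family
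\[
\mathcal S_A=\{B\subseteq\omega:A\cap x^{-1}[W]\subseteq^*B\text{ for some open }W\text{ that meets }\Ac(x,A)\}
\]
is a semifilter.

\smallskip
\noindent\textbf{Claim:} There is a finite-to-one $h_A$ such that each $B\in\mathcal S_A$ meets $[n]_{h_A}$ for $\U$-most $n$.

\smallskip
\noindent\textbf{Proof of Claim:} Let $f$ be given by the semifilter trichotomy for $\mathcal S_A$. Suppose that $f(\mathcal S_A)=[\omega]^\omega$. Then $\mathcal S_A$ contains an almost disjoint family of size $\mathfrak c$. So there are open sets $W_\xi$, $\xi<\mathfrak c$, each meeting $\Ac(x,A)$, such that $A\cap x^{-1}[W_\xi\cap W_\eta]$ is finite for $\xi\neq\eta$. Their traces on $\Ac(x,A)$ are pairwise disjoint, contrary to the choice of $x$.

Hence $f(\mathcal S_A)$ is contained in some $p\in\omega^*$. By NCF there is a finite-to-one $g$ with $g(p)=g(f(\U))$. Let $h_A=g\circ f$. If $B\in\mathcal S_A$, then $h_A[B]\in h_A(\mathcal S_A)\subseteq h_A(\U)$. That is, $h_A^{-1}[h_A[B]]\in\U$, which proves the Claim.

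\smallskip
Let $R$ be given by $(\star_\U)$ for the functions $h_A$. The set $\Ac(x,R)$ is nonempty and is not a singleton, so there are disjoint open sets $W_0$ and $W_1$ which both meet it. Put $S=x^{-1}[W_0]$, and let $A$ be given by $(\star_\U)$ for $S$. Since $R\subseteq^*A$, both $W_0$ and $W_1$ meet $\Ac(x,A)$. So $A\cap S$ and $A\setminus S$ belong to $\mathcal S_A$. By the Claim, $S$ cuts $A\cap[n]_{h_A}$ for $\U$-most $n$, a contradiction.
\end{proof}

\section{Countable compactness of $\CL(X)$ consistently implying that of $X^\omega$}\label{sec:model}

It remains to show that the hypotheses of Theorem \ref{allwide} are consistent. In this section $p$, $q$ and $w$ denote forcing conditions, and smaller conditions are stronger. An open subset of $\mathcal P(\omega)$ in a ground model is reinterpreted in an extension as the union of the same basic clopen sets.

\begin{definition}\label{tame}
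Let $\U$ be a P-point. A forcing notion is \emph{$\U$-tame} if it is proper and each of its generic extensions $V[G]$ satisfies the following.
\begin{enumerate}[label=\alph*)]
\item $\U$ generates an ultrafilter.
\item For every $x\subseteq\omega$ there is a set $Q\subseteq\mathcal P(\omega)$, belonging to $V$ and countable there, such that $x$ lies in every open set from $V$ which contains $Q$.
\end{enumerate}
\end{definition}

By properness, the ultrafilter in a) is again a P-point, and in extensions ``$\U$-tame'' refers to it. Condition b) is modeled on the way names for reals are read in Miller forcing \cite{Miller}. Related concentration properties have been used for Menger spaces and other special sets of reals by L. Zdomskyy \cite{Zdomskyy}, and by V. Haberl, P. Szewczak and L. Zdomskyy \cite{HSZ}.

We use two forcing notions. The first is the set $\mathbb F$ of all proper $F_\sigma$ filters on $\omega$ which contain the cofinite sets, ordered by reverse inclusion \cite{Laflamme89}. It is $\sigma$-closed, so it adds no reals and is $\U$-tame. The filter generated by an $F_\sigma$ family is $F_\sigma$, being a countable union of continuous images of compact sets. Consequently, any \emph{$\mathcal F$-positive} set, that is, any set meeting all members of $\mathcal F$, can be added to a condition $\mathcal F$. So the union of a generic subset of $\mathbb F$ is a free ultrafilter.

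Given $\V\in\omega^*$, a family $H$ of nonempty finite subsets of $\omega$ is \emph{large} if every member of $\V$ contains a member of $H$. The next lemma collects known properties of the generic ultrafilter. Item a) is the Canjar property (see \cite{Canjar,HM,GK}).

\begin{lemma}\label{generic}
Let $\U\in\omega^*$, and let $\V$ be the ultrafilter added by $\mathbb F$. The following hold in the extension.
\begin{enumerate}[label=\alph*)]
\item If $H_n$ is large for each $n\in\omega$, then there are finite $H'_n\subseteq H_n$ such that $\bigcup_nH'_n$ is large. In particular, $\V$ is a P-point.
\item For each strictly increasing $\ell\in\omega^\omega$ there are $A\in\V$ and $T\in\U$ such that
\begin{equation}\label{far}
\ell(a)<m\quad\text{or}\quad\ell(m)<a\qquad\text{for all }a\in A\text{ and }m\in T.
\end{equation}
\item If $\Gamma$ is a ground model function which assigns to each partition of $\omega$ into finite intervals a union of infinitely many of the intervals, then some value of $\Gamma$ belongs to $\V$.
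\end{enumerate}
\end{lemma}

\begin{proof}
No reals are added, so we argue by density. Let $\mathcal F=\bigcup_n\mathcal K_n$ be a condition, where the sets $\mathcal K_n$ are compact and increase with $n$.

For a), assume that $\mathcal F$ forces each $H_n$ to be large. Then each $\mathcal F$-positive set contains a member of $H_n$. If $B_0\cup\dots\cup B_n\in\mathcal K_n$, then some $B_i$ is $\mathcal F$-positive. The tuples $(B_0,\dots,B_n)$ with union in $\mathcal K_n$ form a compact set, so there is a finite $H'_n\subseteq H_n$ such that, in every such tuple, some $B_i$ contains a member of $H'_n$. Let $H=\bigcup_nH'_n$, and let $\mathcal B$ be the family of sets which contain no member of $H$. This family is compact and closed under subsets, so no finite union of its members contains a member of $\mathcal F$. Therefore $\mathcal F\cup\{\omega\setminus B:B\in\mathcal B\}$ generates a condition, and this condition forces that $H$ is large. To see that $\V$ is a P-point, apply this to $H_n=\{\{a\}:a\in A_n\}$, where $(A_n:n\in\omega)$ is a decreasing sequence in $\V$.

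For b) and c), use compactness to choose $0=k_0<k_1<\cdots$ such that $k_{i+1}>\ell(k_i)$ and each member of $\mathcal K_i$ meets $J_i=[k_i,k_{i+1})$. Every union of infinitely many $J_i$ is $\mathcal F$-positive, which gives c). For some $e<4$, the union $T$ of the $J_i$ with $i\equiv e\pmod4$ is in $\U$. Adding to $\mathcal F$ the union $A$ of the $J_i$ with $i\equiv e+2\pmod4$ gives b).
\end{proof}

The second forcing notion is the Miller forcing relative to $\V$ studied in \cite{GK}, which we present through its sets of splitting nodes. Write $s\sqsubseteq t$ if $s$ is an initial segment of $t$. A condition of $\PT(\V)$ is a family $p$ of nonempty finite subsets of $\omega$ such that
\begin{itemize}
\item $p$ has a $\sqsubseteq$-least element, its \emph{stem} $\st(p)$, and
\item for each $s\in p$, the family $\{t\setminus s:t\in p,\ s\sqsubset t\}$ is large.
\end{itemize}
The order is inclusion. For $s\in p$ and $A\in\V$, the families
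\[
p[s]=\{t\in p:s\sqsubseteq t\}\qquad\text{and}\qquad p_A=\{t\in p:t\setminus\st(p)\subseteq A\}
\]
are extensions of $p$. It follows that the union $R$ of the stems of the conditions in a generic filter is infinite, and that $R\subseteq^*A$ for all $A\in\V$.

In the next lemma, properness and the preservation of P-points are as in \cite{GK}. We prove them along with Definition \ref{tame} b), since the same construction gives all three.

\begin{lemma}\label{onestep}
Let $\U$ be a P-point, and let $\V\in\omega^*$ satisfy a) and b) of Lemma \ref{generic}. Then $\PT(\V)$ is $\U$-tame.
\end{lemma}

\begin{proof}
A \emph{fusion below $p$} is a construction of the following kind. Start with a condition $p^{s_0}\leq p$ with stem $s_0$, and let $L_0=\{s_0\}$. Given $L_k$, choose for each $s\in L_k$ a large family $H(s)$ of pairwise $\sqsubseteq$-incomparable sets lying above $\max s$, and for each $u\in H(s)$ a condition $p^{s\cup u}\leq p^s$ with stem $s\cup u$. Let $L_{k+1}=\{s\cup u:s\in L_k,\ u\in H(s)\}$. The \emph{result} of the fusion is the condition $q=\bigcup_kL_k$. Each $L_k$ is a $\sqsubseteq$-antichain, so the extensions of $s$ in $q$ are exactly its descendants in the construction. Hence $q[s]\leq p^s$ for all $s\in q$, and in particular $q\leq p$.

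For a condition $p'$ with stem $s$ and a set $E$ of conditions, let
\[
H(p',E)=\{\st(p'')\setminus s:p''\in E,\ p''\leq p',\ \st(p'')\neq s\}.
\]
This family is large provided that each $p'_A$, $A\in\V$, has an extension in $E$ with a longer stem. Notice also that the $\sqsubseteq$-minimal members of a large family form a large family.

\smallskip
\noindent\textbf{Claim 1:} $\PT(\V)$ is proper.

\smallskip
\noindent\textbf{Proof of Claim:} Let $N$ be a countable elementary submodel of a large $H(\theta)$ with $p,\V\in N$, and let $(D_k:k\in\omega)$ list the dense open sets in $N$. Perform a fusion with $p^{s_0}=p$ in which, for $s\in L_k$, the family $H(s)$ consists of the minimal members of $H(p^s,D_k)$, and $p^{s\cup u}\in D_k\cap N$. Every extension $q'$ of the result contains some $t$ which extends a member $s$ of $L_{k+1}$, and then $q'[t]\leq p^s\in D_k\cap N$. So the result is $N$-generic. This proves Claim 1.

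\smallskip
Now fix a condition $p$ and a name $\dot x$ for a subset of $\omega$. For a condition $p'$, let $C(p')$ be the set of all $y\subseteq\omega$ such that, for each $n$, some extension of $p'$ forces $\dot x\cap n=y\cap n$. This set is nonempty and closed, and it shrinks when $p'$ is extended. By compactness,
\[
C^*(p')=\bigcap_{A\in\V}C(p'_A)\neq\emptyset.
\]
Let $D=\{p':C^*(p')\cap\U\neq\emptyset\}$. If some extension of $p$ has no extension in $D$, we replace $p$ by that extension and $\dot x$ by a name for its complement. This does not affect what has to be proved, so we may assume that $D$ is dense below $p$.

We perform a fusion below $p$ with all $p^s$ in $D$. Given $p^s$, pick $y_s\in C^*(p^s)\cap\U$, and let $E_n$ be the set of conditions in $D$ which force $\dot x\cap n=y_s\cap n$. Each $H(p^s,E_n)$ is large. Indeed, for $A\in\V$ we can extend $(p^s)_A$ to force this equality, then lengthen the stem, and then extend into $D$. By Lemma \ref{generic} a), there are finite $H'_n\subseteq H(p^s,E_n)$ with large union. Let $H(s)$ consist of the minimal members of this union. For $u\in H(s)$, pick $n$ with $u\in H'_n$ and take $p^{s\cup u}$ in $E_n$.

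Let $q$ be the result. Since each $H'_n$ is finite, for all $s\in q$ and $n\in\omega$ we have
\begin{equation}\label{reading}
q[s\cup u]\Vdash\dot x\cap n=y_s\cap n\qquad\text{for all but finitely many }u\in H(s).
\end{equation}

\smallskip
\noindent\textbf{Claim 2:} If $O$ is an open set containing $Q=\{y_s:s\in q\}$, then $q\Vdash\dot x\in O$.

\smallskip
\noindent\textbf{Proof of Claim:} Let $q'\leq q$ have stem $s$. Choose $n$ such that $O$ contains every $y$ with $y\cap n=y_s\cap n$. There are $t\in q'$ with $s\sqsubset t$ and $\min(t\setminus s)$ arbitrarily large. So we can choose $t$ for which the $u\in H(s)$ with $s\cup u\sqsubseteq t$ is not one of the exceptions in \eqref{reading}. Then $q'[t]\Vdash\dot x\in O$.

\smallskip
\noindent\textbf{Claim 3:} There are $T\in\U$ and an extension of $q$ which forces $T\subseteq\dot x$.

\smallskip
\noindent\textbf{Proof of Claim:} Take $Y\in\U$ with $Y\subseteq^*y_s$ for all $s\in q$. By \eqref{reading}, there is a strictly increasing $\ell$ such that, whenever $s\in q$ and $\max s\leq n$,
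\begin{enumerate}[label=(\roman*)]
\item $Y\setminus\ell(n)\subseteq y_s$, and
\item $q[s\cup u]\Vdash\dot x\cap(n+1)=y_s\cap(n+1)$ for every $u\in H(s)$ with $\max u>\ell(n)$.
\end{enumerate}
Take $A\in\V$ and $T\in\U$ satisfying \eqref{far}. Shrink $T$ so that $T\subseteq Y$ and $\min T>\ell(\max s_0)$. We can then add $s_0$ to $A$ without losing \eqref{far}. We show that $q_A\Vdash T\subseteq\dot x$.

Let $m\in T$ and $q'\leq q_A$. Choose $t\in q'$ with $\max t>m$, and notice that $t\subseteq A$. Let $s$ be the longest initial segment of $t$ such that $s\in q$ and $\max s<m$. Let $u\in H(s)$ satisfy $s\cup u\sqsubseteq t$. Then $\max s<m\leq\max u$, and both maxima are in $A$. So \eqref{far} gives $\ell(\max s)<m$ and $\ell(m)<\max u$. By (i) we have $m\in y_s$, and then $q'[t]\Vdash m\in\dot x$ by (ii). This proves Claim 3.

\smallskip
Claims 3 and 2 give conditions a) and b) of Definition \ref{tame}, respectively.
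\end{proof}

We now iterate. Let $(\Po_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\delta)$ be a countable support iteration of proper forcing notions, with limit $\Po_\delta$. We write $G_\alpha$ for the generic filter on $\Po_\alpha$, and $\Po_\beta/G_\alpha=\{p\in\Po_\beta:p\res\alpha\in G_\alpha\}$. Recall that if $D\in V$ is dense in $\Po_\beta$, then each member of $\Po_\beta/G_\alpha$ has an extension in $D\cap(\Po_\beta/G_\alpha)$. A \emph{model} will be a countable elementary submodel of a sufficiently large $H(\theta)$ which contains the iteration and $\U$. We use the following standard facts (see \cite{Abraham,Goldstern}, and \cite{BlassShelah} for (F2)).
\begin{enumerate}[label=(F\arabic*)]
\item Let $N$ be a model and let $\alpha<\beta\leq\delta$ be in $N$. If $q\in\Po_\alpha$ is $N$-generic and forces $\dot w\in N\cap(\Po_\beta/\dot G_\alpha)$, then there is an $N$-generic $q'\in\Po_\beta$ with $q'\res\alpha=q$ which forces $\dot w\in\dot G_\beta$.
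\item If $\U$ is a P-point and each iterand is forced to preserve the property that $\U$ generates an ultrafilter, then $\U$ generates a P-point in $V[G_\delta]$.
\item $V[G_\delta]$ is an extension of $V[G_\alpha]$ by the countable support iteration of the remaining iterands.
\item Suppose that $V$ satisfies GCH, that $\delta=\omega_2$, and that each iterand is forced to have size at most $\mathfrak c$. Then CH holds in $V[G_\alpha]$ for $\alpha<\omega_2$, the forcing $\Po_{\omega_2}$ is $\omega_2$-cc, and no new reals appear at stages of uncountable cofinality.
\end{enumerate}

We will not need Definition \ref{tame} b) for the whole iteration, but only the following version of it along $\U$. Let $\vec O=(O_n:n\in\omega)$ be a ground model sequence of clopen subsets of $\mathcal P(\omega)$. For $x\subseteq\omega$, put $Z(x)=\{n:x\in O_n\}$. We say that $\vec O$ \emph{captures} $x$ if $Z(x)$ contains a member of $\U$. The limit step in the proof below adapts the argument of A. Blass and S. Shelah for (F2).

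\begin{theorem}\label{iteration}
Let $\U$ be a P-point, let $\Po_\delta$ be a countable support iteration of $\U$-tame forcing notions, and let $N$ be a model. Suppose that $\vec O$ captures every subset of $\omega$ that belongs to $N$. Then each $p\in N\cap\Po_\delta$ has an extension which forces that $\vec O$ captures every subset of $\omega$ that belongs to $N[\dot G_\delta]$.
\end{theorem}

\begin{proof}
For $\beta\in N\cap(\delta+1)$, call $q\in\Po_\beta$ \emph{good} if it is $N$-generic and forces that $\vec O$ captures every subset of $\omega$ in $N[\dot G_\beta]$. Extensions of good conditions are good, and the trivial condition of $\Po_0$ is good. So it suffices to prove the following by induction on $\beta\in N\cap(\delta+1)$.
\begin{itemize}
\item[$(I_\beta)$] If $\alpha\in N\cap\beta$, $p\in N\cap\Po_\beta$, and $q\in\Po_\alpha$ is a good extension of $p\res\alpha$, then there is a good $q'\in\Po_\beta$ with $q'\leq p$ and $q'\res\alpha\leq q$.
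\end{itemize}
A good condition can be extended so as to decide members of $\U$ which witness the capture of finitely many given names from $N$. By a density argument in $\Po_\alpha$, statement $(I_\beta)$ therefore implies the following.
\begin{itemize}
\item[$(I'_\beta)$] Let $\alpha\in N\cap\beta$ and let $G_\alpha$ contain a good condition. Let $p\in N\cap(\Po_\beta/G_\alpha)$, and let $\dot z_0,\dots,\dot z_k\in N$ be $\Po_\beta$-names for subsets of $\omega$. Then there are $Y\in\U$ and a good $w\leq p$ in $\Po_\beta/G_\alpha$ such that $w\Vdash Y\subseteq\bigcap_{j\leq k}Z(\dot z_j)$.
\end{itemize}

\smallskip
\noindent\textbf{Case I:} $\beta=\gamma+1$. By $(I_\gamma)$, we may assume that $\alpha=\gamma$. By (F1), there is an $N$-generic $q'\leq p$ with $q'\res\gamma\leq q$. We check that it is good. Let $q'\in G_\beta$, and let $x\subseteq\omega$ belong to $N[G_\beta]$. Take a countable set $Q$ as in Definition \ref{tame} b), for $x$ over the ground model $V[G_\gamma]$. By elementarity, we may assume that $Q$ has a $\Po_\gamma$-name in $N[G_\beta]\cap V=N$. Then $Q\subseteq N[G_\gamma]$, so $\vec O$ captures all members of $Q$. For each $Y\in\U$, the open set $\bigcup_{n\in Y}O_n$ thus contains $Q$, and hence contains $x$. So $Z(x)$ meets every member of $\U$, and by (F2) it contains one.

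\smallskip
\noindent\textbf{Case II:} $\beta$ is a limit ordinal. We will use the following property of P-points. By (F2), it applies to $\U$ in each intermediate extension.

\smallskip
\noindent\textbf{Claim:} If $Y_m\in\U$ for $m\in\omega$, then there is $Y\in\U$ such that $Y\setminus m\subseteq Y_m$ for infinitely many $m$.

\smallskip
\noindent\textbf{Proof of Claim:} Take $Y'\in\U$ almost contained in every $Y_m$, and $m_0<m_1<\cdots$ with $Y'\setminus m_{i+1}\subseteq Y_{m_i}$. There is $Y\in\U$ with $Y\subseteq Y'$ which misses $[m_i,m_{i+1})$ for all even $i$ or for all odd $i$. For these $i$ we have $Y\setminus m_i\subseteq Y_{m_i}$, and the Claim follows.

\smallskip
Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N\cap\beta$, cofinal in that set. Let $(D_k:k\in\omega)$ list the dense open subsets of $\Po_\beta$ in $N$, and let $(\dot x_j:j\in\omega)$ list the $\Po_\beta$-names in $N$ for subsets of $\omega$. Take a second model $M$, in a larger $H(\theta')$, which has these three sequences and $N$, $\vec O$, $q$ as elements. Fix $T\in\U$ almost contained in every member of $\U\cap M$.

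Let $\gamma<\beta$ and $p'\in\Po_\beta/G_\gamma$. In $V[G_\gamma]$, a tuple $(y_j:j<k)$ is an \emph{interpretation below $p'$} if there is a decreasing sequence $(r_i:i\in\omega)$ of extensions of $p'$ in $\Po_\beta/G_\gamma$ such that $r_i\Vdash_{\Po_\beta}\dot x_j\cap i=y_j\cap i$ for all $i\in\omega$ and $j<k$. Interpretations of every finite length exist below every such $p'$. Since the sets $O_n$ are clopen, if $p'$ decides $Z(\dot x_j)\cap m$, then the value it decides is $Z(y_j)\cap m$.

We construct good $M$-generic conditions $q_k\in\Po_{\alpha_k}$, with $q_0\leq q$ and $q_{k+1}\res\alpha_k=q_k$. We also construct $\Po_{\alpha_k}$-names for a condition $p_k$, for sets $y^k_j$ ($j<k$), and for a natural number $c_k$, which is chosen when passing from $k$ to $k+1$. The condition $q_k$ will force the following.
\begin{enumerate}
\item $p_k\in N\cap(\Po_\beta/G_{\alpha_k})$. Moreover $p_0=p$, and if $k>0$ then $p_k\leq p_{k-1}$ and $p_k\in D_{k-1}$.
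\item $(y^k_j:j<k)$ belongs to $N[G_{\alpha_k}]$ and is an interpretation below $p_k$.
\item $T\setminus c_j\subseteq Z(y^k_j)$ for all $j<k$.
\item $p_k\Vdash_{\Po_\beta}(T\cap k)\setminus c_j\subseteq Z(\dot x_j)$ for all $j<k$.
\end{enumerate}

To start, let $q_0$ be an $M$-generic extension of $q$. Suppose that stage $k$ is complete, and work in $V[G]$, where $G=G_{\alpha_k}$ contains $q_k$. Recall that $N[G]\cap V=N$ and $M[G]\cap V=M$. For each $m\in\omega$ there are objects as follows.
\begin{enumerate}[label=(\alph*)]
\item A condition $p^m\leq p_k$ in $N\cap D_k\cap(\Po_\beta/G)$ which forces $Z(\dot x_j)\cap m=Z(y^k_j)\cap m$ for all $j<k$.
\item $\Po_{\alpha_{k+1}}$-names $\dot z^m_0,\dots,\dot z^m_k\in N$ for subsets of $\omega$, which $p^m\res\alpha_{k+1}$ forces to be an interpretation below $p^m$.
\item A set $Y_m\in\U$ and a good $w^m\leq p^m\res\alpha_{k+1}$ in $\Po_{\alpha_{k+1}}/G$ which forces $Y_m\subseteq\bigcap_{j\leq k}Z(\dot z^m_j)$.
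\end{enumerate}
For (a), take in $N[G]$ a sequence witnessing (2), go far enough along it, and extend into $D_k$ inside $N[G]$. Item (b) follows from the elementarity of $N$, and (c) follows from $(I'_{\alpha_{k+1}})$.

All parameters in (a)--(c) are in $M[G]$. So we may choose the whole sequence of these objects in $M[G]$, together with a set $Y\in\U$ given by the Claim for $(Y_m:m\in\omega)$. Then $Y$ and all the $w^m$ belong to $M$. In particular $T\subseteq^*Y$, and so there is $m>k$ with
\[
T\setminus m\subseteq Y_m.
\]
For this $m$, put $p_{k+1}=p^m$, $c_k=m$ and $w=w^m$.

Back in $V$, we have a name $\dot w$ which $q_k$ forces to be a good member of $M\cap(\Po_{\alpha_{k+1}}/\dot G_{\alpha_k})$. By (F1), applied to $M$, there is an $M$-generic $q_{k+1}$ with $q_{k+1}\res\alpha_k=q_k$ which forces $\dot w\in\dot G_{\alpha_{k+1}}$. It is good, because it forces the generic filter to contain a good condition. Let $y^{k+1}_j$ be the value of $\dot z^m_j$ under $G_{\alpha_{k+1}}$.

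Items (1) and (2) hold for $k+1$ by (a) and (b). For (3), we have $T\setminus m\subseteq Z(y^{k+1}_j)$ for all $j\leq k$ by (c), and $Z(y^{k+1}_j)\cap m=Z(y^k_j)\cap m$ for all $j<k$ by (a). Item (4) follows, for $j<k$, from (a) and from (3) at stage $k$. For $j=k$ it is vacuous, since $c_k>k$. This completes the recursion.

Let $q^*=\bigcup_kq_k$, regarded as a member of $\Po_\beta$, and let $q^*\in G_\beta$. By (1), we have $p_k\res\alpha_i\in G_{\alpha_i}$ for all $i\geq k$, and the support of $p_k$ is contained in $N\cap\beta$. Exactly as in the proof of (F1), it follows that $p_k\in G_\beta$ for all $k$. Hence $G_\beta$ contains $p$ and meets each $D_k\cap N$. By (4), we also have $T\setminus c_j\subseteq Z(\dot x_j[G_\beta])$ for all $j$. So $q^*$ is good and is compatible with $p$. Any common extension $q'$ of $q^*$ and $p$ satisfies $(I_\beta)$.
\end{proof}

\begin{theorem}\label{model}
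If ZFC is consistent, then it is consistent that $\mathfrak u=\omega_1<\mathfrak g=\mathfrak c=\omega_2$ and that $(\star_\U)$ holds for some P-point $\U$.
\end{theorem}

\begin{proof}
Let $V$ satisfy GCH, and fix a P-point $\U\in V$. Consider the countable support iteration of length $\omega_2$ in which, for each even $\alpha$, stage $\alpha$ is $\mathbb F$ and adds the ultrafilter $\V_\alpha$, while stage $\alpha+1$ is $\PT(\V_\alpha)$ and adds the set $R_\alpha$. By induction, using (F2) and Lemmas \ref{generic} and \ref{onestep}, all iterands are $\U$-tame. We keep the letter $\U$ for the P-point it generates in each extension. By (F2) and (F4), the final extension satisfies $\mathfrak u=\omega_1$ and $\mathfrak c\leq\omega_2$.

We use the usual reflection argument. Given $\omega_1$ many functions from reals to reals in $V[G_{\omega_2}]$, there is $\alpha<\omega_2$ of cofinality $\omega_1$ such that the restriction of each of them to $V[G_\alpha]$ belongs to $V[G_\alpha]$. Indeed, by (F4), the reals of each intermediate extension are listed by $\omega_1$ names, and the values of the functions at those reals have $\Po_\gamma$-names for a single $\gamma<\omega_2$. Any closure point of cofinality $\omega_1$ of this process works.

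\smallskip
\noindent\textbf{Claim 1:} $\mathfrak g=\omega_2$ in $V[G_{\omega_2}]$.

\smallskip
\noindent\textbf{Proof of Claim:} Let $\mathcal G_\xi$, $\xi<\omega_1$, be groupwise dense. Let $\Gamma_\xi$ assign to each partition into finite intervals a union of infinitely many of the intervals that lies in $\mathcal G_\xi$. Reflect these functions to a stage $\alpha$. By Lemma \ref{generic} c), $\V_\alpha$ meets every $\mathcal G_\xi$. So $R_\alpha\in\bigcap_\xi\mathcal G_\xi$. Hence $\omega_2\leq\mathfrak g\leq\mathfrak c\leq\omega_2$.

\smallskip
\noindent\textbf{Claim 2:} $(\star_\U)$ holds in $V[G_{\omega_2}]$.

\smallskip
\noindent\textbf{Proof of Claim:} Reflect the given function $A\mapsto h_A$ to a stage $\alpha$. We show that $R_\alpha$ is as required. Since $R_\alpha\subseteq^*A$ for all $A\in\V_\alpha$, it is enough to find, for each $S$, a suitable $A$ in $\V_\alpha$.

Take $V[G_{\alpha+1}]$ as the ground model. It has the same reals as $V[G_\alpha]$, and it contains the P-point $\V_\alpha$ and the family $(h_A:A\in\V_\alpha)$. By (F3), the remaining forcing is a countable support iteration of $\U$-tame forcing notions. Let $p$ be a condition of it, let $\dot S$ be a name for a subset of $\omega$, and let $N$ be a model containing $p$ and $\dot S$. Choose $A\in\V_\alpha$ almost contained in all members of $\V_\alpha\cap N$, and consider the clopen sets
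\[
O_n=\{x\subseteq\omega:x\text{ does not cut }A\cap[n]_{h_A}\}.
\]
If $x\in N\cap\mathcal P(\omega)$, then $A\subseteq^*x$ or $A\subseteq^*\omega\setminus x$. As $h_A$ is finite-to-one, $x\in O_n$ for all but finitely many $n$, so $\vec O$ captures $x$. By Theorem \ref{iteration}, some extension of $p$ forces that $\vec O$ captures $\dot S$. That is, it forces that $\dot S$ does not cut $A\cap[n]_{h_A}$ for $\U$-most $n$. The Claim follows by density.
\end{proof}

\begin{cor}\label{final}
If ZFC is consistent, then it is consistent that $\mathfrak c=\omega_2$ and both of the following hold.
\begin{enumerate}[label=\alph*)]
\item For every regular space $X$, if $\CL(X)$ is countably compact, then $X^\omega$ is countably compact.
\item Every countably compact Hausdorff space without a discrete subspace of cardinality $\mathfrak c$ is sequentially compact.
\end{enumerate}
\end{cor}

\begin{proof}
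In the extension of Theorem \ref{model}, NCF holds, and all countably compact Hausdorff spaces are wide by Theorem \ref{allwide}. So a) follows from (G2) and Theorem \ref{positive}.

For b), notice that a subspace with $\mathfrak c$ pairwise disjoint nonempty relatively open sets contains a discrete set of size $\mathfrak c$. By wideness, each sequence therefore has a subsequence with exactly one accumulation point. In a countably compact space, such a subsequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement consistently holds for all regular spaces by Corollary \ref{final}. Under CH it fails for a subspace of $\beta\omega$, by Example \ref{example}.
\end{proof}

\section{Questions}

By Corollary \ref{betaomega}, NCF is enough for subspaces of $\beta\omega$. For arbitrary regular spaces we also used $(\star_\U)$. In the Miller model $\mathfrak u<\mathfrak g$ holds, but $2^{\omega_1}$ is not sequentially compact and has weight less than $\mathfrak c$ (see \cite{BlassHandbook}). So that space is not wide, and our proof does not apply there.

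\begin{question}
In the Miller model, is there a regular space $X$ such that $\CL(X)$ is countably compact and $X^\omega$ is not?
\end{question}

By (G1), if all powers of $X$ are countably compact, then so is $\CL(X)$. Example \ref{example} shows that the converse consistently fails at the exponent $\omega$, and Corollary \ref{final} shows that it consistently holds at that exponent.

\begin{question}
Is it consistent that all powers of a regular space $X$ are countably compact whenever $\CL(X)$ is countably compact? Is this consistent at least for the power $X^{\omega_1}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abraham} U. Abraham, \emph{Proper forcing}, Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{Bernstein} A. R. Bernstein, \emph{A new kind of compactness for topological spaces}, Fund. Math. \textbf{66} (1970), 185--193.

\bibitem{BlassNCF} A. Blass, \emph{Near coherence of filters. I. Cofinal equivalence of models of arithmetic}, Notre Dame J. Formal Logic \textbf{27} (1986), 579--591.

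\bibitem{BlassHandbook} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BlassLaflamme} A. Blass and C. Laflamme, \emph{Consistency results about filters and the number of inequivalent growth types}, J. Symbolic Logic \textbf{54} (1989), 50--56.

\bibitem{BlassShelah} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin-Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{Canjar} R. M. Canjar, \emph{Mathias forcing which does not add dominating reals}, Proc. Amer. Math. Soc. \textbf{104} (1988), 1239--1248.

\bibitem{CNT} J. Cao, T. Nogura and A. H. Tomita, \emph{Countable compactness of hyperspaces and Ginsburg's questions}, Topology Appl. \textbf{144} (2004), 133--145.

\bibitem{Fedorchuk} V. V. Fedorchuk, \emph{Fully closed mappings and the consistency of some theorems of general topology with the axioms of set theory}, Math. USSR Sb. \textbf{28} (1976), 1--26.

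\bibitem{GF} S. Garc\'ia-Ferreira, \emph{Three orderings on $\beta(\omega)\setminus\omega$}, Topology Appl. \textbf{50} (1993), 199--216.

\bibitem{Ginsburg} J. Ginsburg, \emph{Some results on the countable compactness and pseudocompactness of hyperspaces}, Canad. J. Math. \textbf{27} (1975), 1392--1399.

\bibitem{GinsburgSaks} J. Ginsburg and V. Saks, \emph{Some applications of ultrafilters in topology}, Pacific J. Math. \textbf{57} (1975), 403--418.

\bibitem{Gleason} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{Goldstern} M. Goldstern, \emph{Tools for your forcing construction}, Set Theory of the Reals, Israel Math. Conf. Proc. \textbf{6} (1993), 305--360.

\bibitem{GHRTT} O. Guzm\'an, M. Hru\v s\'ak, V. O. Rodrigues, S. Todor\v cevi\'c and A. H. Tomita, \emph{Maximal almost disjoint families and pseudocompactness of hyperspaces}, Topology Appl. \textbf{305} (2022), arXiv:2004.08760.

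\bibitem{GK} O. Guzm\'an and D. Kalajdzievski, \emph{The ultrafilter and almost disjointness numbers}, Adv. Math. \textbf{386} (2021), 107805.

\bibitem{HSZ} V. Haberl, P. Szewczak and L. Zdomskyy, \emph{Universally meager sets in the Miller model and similar ones}, arXiv:2512.15490.

\bibitem{HHM} M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz, \emph{Pseudocompactness of hyperspaces}, Topology Appl. \textbf{154} (2007), 3048--3055.

\bibitem{HM} M. Hru\v s\'ak and H. Minami, \emph{Mathias-Prikry and Laver-Prikry type forcing}, Ann. Pure Appl. Logic \textbf{165} (2014), 880--894.

\bibitem{Laflamme89} C. Laflamme, \emph{Forcing with filters and complete combinatorics}, Ann. Pure Appl. Logic \textbf{42} (1989), 125--163.

\bibitem{Laflamme92} C. Laflamme, \emph{Equivalence of families of functions on the natural numbers}, Trans. Amer. Math. Soc. \textbf{330} (1992), 307--319.

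\bibitem{Miller} A. W. Miller, \emph{Rational perfect set forcing}, Axiomatic Set Theory, Contemp. Math. \textbf{31} (1984), 143--159.

\bibitem{ORT} Y. F. Ortiz-Castillo, V. O. Rodrigues and A. H. Tomita, \emph{Small cardinals and the pseudocompactness of hyperspaces of subspaces of $\beta\omega$}, Topology Appl. \textbf{246} (2018), 9--21, arXiv:1710.06087.

\bibitem{RST} V. O. Rodrigues, P. J. Szeptycki and A. H. Tomita, \emph{Countable compactness in powers of topological groups and Ramsey theoretic variations of compactness}, arXiv:2608.08943.

\bibitem{RY} V. O. Rodrigues and F. Y. Ynone, \emph{Pseudocompact MAD families under $\mathfrak b=\mathfrak c$}, arXiv:2611.23850.

\bibitem{Zdomskyy} L. Zdomskyy, \emph{Products of Menger spaces in the Miller model}, Adv. Math. \textbf{335} (2018), 170--179, arXiv:1806.10385.

\end{thebibliography}

\end{document}
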